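\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Speed of Broadcasting in Random Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{push} protocol a message starts at one node of a network, and in every stage each node that holds it forwards it to a random neighbor. Fountoulakis, Huber and Panagiotou proved that on the random graph $G_{n,p}$ with $p\ge \alpha(n)\ln n/n$, where $\alpha(n)$ tends slowly to infinity, the protocol takes $\log_2 n+\ln n\pm\alpha(n)^{-1/7}\ln n$ stages with probability $1-o(1)$.

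We give a short, self-contained proof of this theorem, with the smaller error term $O(\alpha(n)^{-1/2}\ln n)$. The only property of the random graph that we use is that its cuts have about their expected sizes. The upper bound comes from tracking one expectation, that of the ratio of uninformed to informed nodes, and applying Markov's inequality. The lower bound is a single application of Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that one node of a large network holds a message that has to reach all the others. Randomized broadcasting does this without any central coordination, which makes it attractive for tasks such as keeping the replicas of a database up to date~\cite{Demers}. A basic question is how much time is lost when every node can contact only a few of the others.

Random networks are a natural setting for this question, since they can be sparse and still be nearly regular and well connected. We work with the Erd\H{o}s--R\'enyi graph $G_{n,p}$ on $V=\{1,\dots,n\}$, in which the pairs of vertices are joined independently with probability $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

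\subsection*{The Push Model}
Let $G$ be a graph on $V$. At the start only vertex $1$ is \emph{informed}. In every stage, each vertex that was informed before that stage chooses one of its neighbors uniformly at random, independently of all other choices, and informs it. We write $T(G)$ for the number of stages until no uninformed vertex is left.

For the complete graph, Frieze and Grimmett~\cite{FG} showed that this number is $(1+o(1))(\log_2n+\ln n)$ w.h.p. The error term was sharpened by Pittel~\cite{Pi}, and Doerr and Kostrygin~\cite{DK} later gave a general method for fully connected networks. For random graphs above the connectivity threshold, Feige, Peleg, Raghavan and Upfal~\cite{FPRU} found the order of magnitude $\Theta(\ln n)$. Fountoulakis, Huber and Panagiotou~\cite{FHP} then proved that the asymptotics of the complete graph hold as soon as $pn/\ln n\to\infty$. Their argument rests on three properties of $G_{n,p}$, and it follows the process stage by stage using the inequalities of Azuma--Hoeffding and Talagrand.

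Later work extended this result and simplified parts of the analysis. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} proved it for almost regular graphs whose nontrivial eigenvalues are small. Guo and Sun~\cite{GS} obtained the upper bound on such expanders for a derandomized protocol, treating the initial growth with Markov's inequality within each stage and a Chernoff bound across stages. Daknama, Panagiotou and Reisser~\cite{DPR} obtained concentration from a variance bound for self-bounding functions. Out, Rivera, Sauerwald and Sylvester~\cite{ORSS} derived the upper bound for regular expanders from general concentration theorems for processes with given expected growth.

The proofs known to us share two steps. To bound the number of messages that collide, they set aside the exceptional vertices that have many informed neighbors, and show by a separate estimate that there are few of them. They then prove that the growth of the informed set is close to its expectation.

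\subsection*{Our contribution}
We prove the theorem of~\cite{FHP} without either of these steps, and without assuming the result for the complete graph. The argument gives the following slightly stronger statement.

\begin{thm}\label{thm:main}
Let $0<\alpha(n)\le\ln n$ with $\alpha(n)\to\infty$, and let $p\ge\frac{\alpha(n)\ln n}{n}$. Then w.h.p.
\[
|T(G_{n,p})-(\log_2n+\ln n)|\le 222\,\alpha(n)^{-1/2}\ln n .
\]
In particular, w.h.p.\ the left-hand side is smaller than $\alpha(n)^{-1/7}\ln n$.
\end{thm}

The last assertion, for $\alpha(n)\le\ln^{1/9}n$, is Theorem~1.1 of~\cite{FHP}. As there, the probability is over both the graph and the protocol: we show that w.h.p.\ the graph belongs to an explicit class, and that on every graph of this class the protocol obeys the bound w.h.p. The constant $222$ has not been optimized.

\subsection*{Proof Ideas \& Techniques}
The upper bound rests on two observations. The first disposes of collisions. Let $S$ and $S'$ be the informed sets before and after a stage, and let $\Delta$ be the maximum degree. On average, the number of newly informed vertices is at least $1/\Delta$ times the number of edges from $S$ to the vertices that are uninformed \emph{after} the stage. Since $S'$ is at most twice as large as $S$, the cut estimate for $S'$ bounds this number of edges from below for every outcome of the stage. No exceptional vertices arise.

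The second observation is that one quantity measures progress throughout the process, namely the ratio of uninformed to informed vertices. In expectation it is multiplied by about $1/2$ per stage at the beginning, by about $1/e$ at the end, and by at most $3/4$ at all times. It has to fall from about $n$ to below $1/n$, and this accounts for the two terms $\log_2n$ and $\ln n$. As expectations can be iterated, we never need to know that an individual stage behaves typically.

The remaining ingredients are known. Using the reciprocal of the number of informed vertices as a potential goes back at least to Mosk-Aoyama and Shah~\cite{MS}, who obtained bounds up to constant factors in terms of conductance; our ratio is an affine function of that reciprocal. The cut estimate in Lemma~\ref{lem:cuts} is standard and is one of the three properties used in~\cite{FHP}. Lemma~\ref{lem:stage}(a) is also standard, compare~\cite{ORSS}. The lower bound is a coupon collector argument. A bound of this kind for regular graphs is due to Els\"asser and Sauerwald~\cite{ES}, and negative correlation is used in the same way in~\cite{DK,ORSS}.

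\subsection*{Outline}
Section~\ref{sec:prelim} states the probabilistic tools, and Section~\ref{sec:Gnp} proves the one fact about $G_{n,p}$ that we need. The protocol is analyzed in Section~\ref{sec:broadcast}.

\section{Preliminaries}\label{sec:prelim}

The following bound, see~\cite[Corollary~2.3]{JLR}, is used once, for the edges of the random graph.

\begin{thm}[Chernoff Bound]\label{thm:chernoff}
If $X$ is binomially distributed with mean $\mu$ and $0<\gamma\le1$, then
\[
\prob(|X-\mu|>\gamma\mu)\le2e^{-\gamma^2\mu/3}.
\]
\end{thm}

For the protocol we need only the inequalities of Markov and Chebyshev, the latter in the following form. Let $Z$ count how many of the events $B_1,\dots,B_m$ occur, where $\ex(Z)>0$ and $\prob(B_i\cap B_j)\le\prob(B_i)\prob(B_j)$ for all $i\ne j$. Then $\operatorname{Var}(Z)\le\sum_i\prob(B_i)=\ex(Z)$, and so
\begin{equation}\label{eq:cheb}
\prob(Z=0)\le\frac{\operatorname{Var}(Z)}{\ex(Z)^2}\le\frac1{\ex(Z)}.
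\end{equation}

\section{Properties of $G_{n,p}$}\label{sec:Gnp}

In a graph on $V$, we denote the neighborhood of a vertex $v$ by $\Gamma(v)$, the minimum and maximum degrees by $\delta$ and $\Delta$, and the number of edges between disjoint sets $S$ and $W$ by $e(S,W)$. Let $\alpha=\alpha(n)$ and $p$ be as in Theorem~\ref{thm:main}, and put $\gamma:=3\alpha^{-1/2}$.

\begin{lem}\label{lem:cuts}
W.h.p.\ $G_{n,p}$ satisfies, for all $S\subseteq V$,
\[
(1-\gamma)\,p|S|(n-|S|)\le e(S,V\setminus S)\le(1+\gamma)\,p|S|(n-|S|).
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $s:=|S|$ satisfies $1\le s\le n/2$. Then $e(S,V\setminus S)$ is binomial with mean $ps(n-s)\ge\frac12\alpha s\ln n$. For large $n$ we have $\gamma\le1$, so by Theorem~\ref{thm:chernoff} the claim fails for $S$ with probability at most $2n^{-3s/2}$. There are at most $n^s$ sets of size $s$, and $\sum_{s\ge1}2n^{-s/2}=o(1)$.
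\end{proof}

\section{Broadcasting on Random Graphs}\label{sec:broadcast}

Let $\eps$ be any number with $\ln^{-1/2}n\le\eps\le1/20$. These bounds imply
\begin{equation}\label{eq:eps}
\eps\ln n\ge1/\eps\ge20\qquad\text{and}\qquad n^{\eps}\ge e^{1/\eps}\ge2/\eps .
\end{equation}
Call a graph on $V$ \emph{$\eps$-typical} if $\Delta\ge2/\eps$ and
\begin{equation}\label{eq:cut}
e(S,V\setminus S)\ge(1-\eps)\,\Delta\,\frac{|S|(n-|S|)}{n}\qquad\text{for all }S\subseteq V.
\end{equation}
Taking for $S$ a vertex of minimum degree, and using $\Delta/n\le1$, we see that such a graph has
\begin{equation}\label{eq:mindeg}
\delta-1\ge(1-\eps)\Delta-2\ge(1-2\eps)\Delta>0 .
\end{equation}

The graph $G_{n,p}$ is w.h.p.\ $\eps$-typical for $\eps=2\gamma=6\alpha^{-1/2}$, a value that lies in the permitted range for large $n$. Indeed, Lemma~\ref{lem:cuts} for single vertices gives $(1-\gamma)p(n-1)\le\Delta\le(1+\gamma)pn$. The first inequality yields $\Delta\ge\alpha\ge2/\eps$ for large $n$. The second, combined with the lower bound of Lemma~\ref{lem:cuts} and $\frac{1-\gamma}{1+\gamma}\ge1-2\gamma$, yields~\eqref{eq:cut}.

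From now on $G$ is a fixed $\eps$-typical graph, and all probabilities refer to the protocol. We begin with the expected progress in one stage.

\begin{lem}\label{lem:stage}
Suppose that a stage begins with the informed set $S$, and let $s=|S|$ and $u=n-s$. The number $N$ of vertices that are newly informed in this stage satisfies
\begin{enumerate}
\item[(a)] $\ex(N)\ge(1-e^{-1})(1-\eps)\,su/n$;
\item[(b)] $\ex(N)\ge(1-4\eps)\,s$, provided that $s\le\eps n/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S'$ be the informed set after the stage. For $w\notin S$ put $x_w:=|\Gamma(w)\cap S|/\Delta\in[0,1]$. Then
\[
q_w:=\prob(w\notin S')=\prod_{v\in\Gamma(w)\cap S}\Big(1-\frac1{|\Gamma(v)|}\Big)\le e^{-x_w},
\qquad\text{and}\qquad
\ex(N)=\sum_{w\notin S}(1-q_w).
\]
By concavity, $1-e^{-x}\ge(1-e^{-1})x$ on $[0,1]$. As $\sum_{w\notin S}x_w=e(S,V\setminus S)/\Delta$, part (a) follows from~\eqref{eq:cut}.

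For (b), note that $q_w\le e^{-x_w}\le1/(1+x_w)$, that is, $1-q_w\ge x_wq_w$. Hence
\begin{equation}\label{eq:after}
\ex(N)\ge\sum_{w\notin S}x_w\,\prob(w\notin S')=\frac{\ex\big(e(S,V\setminus S')\big)}{\Delta}.
\end{equation}
Whatever the outcome of the stage, $N\le s$ and $|S'|=s+N\le\eps n$. At most $\Delta N$ edges meet $S'\setminus S$, so~\eqref{eq:cut}, applied to $S'$, gives
\[
\frac{e(S,V\setminus S')}{\Delta}\ge\frac{e(S',V\setminus S')}{\Delta}-N\ge(1-2\eps)(s+N)-N\ge(1-4\eps)s .
\]
Substituting this into~\eqref{eq:after} proves (b).
\end{proof}

Let $\I_t$ be the informed set after $t$ stages, let $I_t:=|\I_t|$, and define
\[
R_t:=\frac{n-I_t}{I_t}=\frac n{I_t}-1 .
\]
The sets $\I_t$ form a Markov chain, and $I_t\le2^t$ always holds. The sequence $R_t$ starts at $n-1$, never increases, and is at least $1/n$ as long as some vertex is uninformed.

\begin{lem}\label{lem:ratio}
For every $t\ge0$,
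\[
\ex(R_{t+1}\mid\I_t)\le R_t\cdot
\begin{cases}
\frac12+2\eps&\text{if }I_t\le\eps n/2,\\[2pt]
\frac34&\text{in all cases},\\[2pt]
e^{-1+4\eps}&\text{if }R_t\le\eps.
\end{cases}
\]
\end{lem}

\begin{proof}
Condition on $\I_t=S$ and use the notation of Lemma~\ref{lem:stage}. We may assume that $u>0$. Since $R_t=u/s$ and $R_t-R_{t+1}=\frac ns-\frac n{s+N}$, we have
\[
\frac{R_{t+1}}{R_t}=1-\frac{nN}{u(s+N)} .
\]
As $s+N\le2s$, the expectation of this quotient is at most $1-n\,\ex(N)/(2su)$. If $s\le\eps n/2$, then by (b) and $u\le n$ this is at most $\frac12+2\eps$. In all cases, by (a) it is at most $1-\frac12(1-e^{-1})(1-\eps)\le\frac34$.

As $s+N\le n$, the expectation is also at most $1-\ex(N)/u$. If $R_t\le\eps$, then $s/n\ge1-\eps$, and (a) bounds it by
\[
1-(1-e^{-1})(1-2\eps)=e^{-1}\big(1+2(e-1)\eps\big)\le e^{-1+4\eps}.\qedhere
\]
\end{proof}

We obtain the upper bound by using these three estimates in turn, each for a fixed number of stages.

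\begin{lem}\label{lem:upper}
With probability at least $1-2n^{-\eps}$ we have $T(G)\le\log_2n+\ln n+37\eps\ln n$.
\end{lem}

\begin{proof}
Set
\[
t_1:=\lfloor\log_2(\eps n)\rfloor,\qquad
t_2:=t_1+\lceil32\eps\ln n\rceil,\qquad
t_3:=t_2+\lceil(1+5\eps)\ln n\rceil .
\]
Since $\log_2\eps\le-2$, we have $t_3\le\log_2n+\ln n+37\eps\ln n$.

For $t<t_1$ we always have $I_t\le2^t\le\eps n/2$. The first estimate of Lemma~\ref{lem:ratio}, together with~\eqref{eq:eps} and $4/\ln2<6$, therefore gives
\[
\ex(R_{t_1})\le n\,2^{-t_1}(1+4\eps)^{t_1}\le\frac2\eps\,e^{4\eps\log_2n}\le n^{7\eps}.
\]
The second estimate and $32\ln\frac43>9$ then give
\[
\ex(R_{t_2})\le n^{7\eps}\,(3/4)^{32\eps\ln n}\le n^{-2\eps}.
\]
Let $A$ be the event that $R_{t_2}\le\eps$. By Markov's inequality and~\eqref{eq:eps}, it fails with probability at most $n^{-2\eps}/\eps\le n^{-\eps}$. The event $A$ is determined by the first $t_2$ stages, and on $A$ the third estimate applies at all times $t\ge t_2$. As $(1-4\eps)(1+5\eps)\ge1$ for $\eps\le1/20$, we obtain
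\[
\ex(R_{t_3}\ind_A)\le e^{-(1-4\eps)(t_3-t_2)}\,\ex(R_{t_2})\le n^{-1-2\eps}.
\]
If $T(G)>t_3$, then $R_{t_3}\ge1/n$. So, by Markov's inequality again,
\[
\prob(T(G)>t_3)\le\prob(\overline A)+n\,\ex(R_{t_3}\ind_A)\le2n^{-\eps}.\qedhere
\]
\end{proof}

For the lower bound we show that some vertex has to wait about $\ln n$ stages before anyone chooses it, even if all vertices take part.

\begin{lem}\label{lem:lower}
With probability at least $1-2n^{-\eps}$ we have $T(G)\ge\log_2n+\ln n-4\eps\ln n$.
\end{lem}

\begin{proof}
Let every vertex choose a random neighbor in every stage, the choices of uninformed vertices having no effect. Put $t_0:=\lfloor\log_2n\rfloor-1$ and $k:=\lfloor(1-3\eps)\ln n\rfloor$, and condition on the first $t_0$ stages. The set $W:=V\setminus\I_{t_0}$ has at least $n/2$ elements. For $w\in W$, let $B_w$ be the event that no vertex chooses $w$ in the next $k$ stages, and let $Z$ count the events $B_w$ that occur.

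Write $a_{vw}$ for the probability that $v$ chooses $w$ in a given stage. By~\eqref{eq:mindeg} and $1-3\eps\le(1-\eps)(1-2\eps)$,
\[
\prob(B_w)=\prod_{v\in V}(1-a_{vw})^k\ge\Big(1-\frac1\delta\Big)^{\Delta k}\ge e^{-\Delta k/(\delta-1)}\ge e^{-k/(1-2\eps)}\ge n^{-1+\eps}.
\]
Thus $\ex(Z)\ge n^\eps/2$. For distinct $w,w'\in W$,
\[
\prob(B_w\cap B_{w'})=\prod_{v\in V}(1-a_{vw}-a_{vw'})^k\le\prob(B_w)\,\prob(B_{w'}),
\]
so~\eqref{eq:cheb} gives $\prob(Z=0)\le2n^{-\eps}$. If $Z>0$, then
\[
T(G)>t_0+k\ge\log_2n+\ln n-3\eps\ln n-3,
\]
and $\eps\ln n\ge3$ by~\eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=6\alpha^{-1/2}$, so that $G_{n,p}$ is w.h.p.\ $\eps$-typical. On every $\eps$-typical graph, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
|T(G)-(\log_2n+\ln n)|\le37\eps\ln n=222\,\alpha^{-1/2}\ln n,
\]
except with probability at most $4n^{-\eps}\le2\eps=o(1)$. Finally, $222\,\alpha^{-1/2}<\alpha^{-1/7}$ for large $n$.
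\end{proof}

\begin{rem}
The same lemmas prove the result of~\cite{PPSS} on expanders. Let $\mu_1\ge\dots\ge\mu_n$ be the adjacency eigenvalues of $G$, and suppose that $\Delta/\delta\to1$ and $\lambda:=\max\{|\mu_2|,|\mu_n|\}=o(\Delta)$. By Weyl's inequality, the second smallest eigenvalue of the Laplacian is at least $\delta-\lambda$. Evaluating its quadratic form at $\ind_S-\frac{|S|}n\ind_V$ gives $e(S,V\setminus S)\ge(\delta-\lambda)|S|(n-|S|)/n$. Moreover $\Delta\to\infty$, because $\lambda\ge1$. Hence $G$ is $\eps$-typical for some $\eps\to0$ with $\eps\ge\ln^{-1/2}n$, and w.h.p.\ $T(G)=\log_2n+\ln n+o(\ln n)$.
\end{rem}

\end{document}
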